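\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\db}{\bar\partial}
\newcommand{\tM}{\widetilde M}
\newcommand{\tS}{\widetilde S}
\newcommand{\CC}{\mathcal C}

\title[Non-abelian Hodge decomposition on complex manifolds]
{Flat bundles and non-abelian Hodge decomposition on compact complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

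\begin{document}

\begin{abstract}
We prove a converse to the theorems of Corlette and Simpson.
Suppose that the semi-simple flat bundles on a compact complex manifold have pluriharmonic metrics and satisfy the Hodge decomposition in low degrees.
If the fundamental group is a discrete subgroup of $\GL_N(\C)$, then it is a K\"ahler group, and the manifold fibers over a space in Fujiki's class $\CC$ so that the fundamental groups of the fibers have finite image.
If the manifold is also aspherical, then it is bimeromorphic to a K\"ahler manifold.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a compact connected complex manifold, $\Gamma$ is its fundamental group and $\tM$ is its universal cover.
Let $(V,D)$ be a flat complex vector bundle on $M$.
A Hermitian metric $h$ on $V$ gives a unique decomposition
\[D=\nabla+\theta+\theta^{\ast},\]
where $\nabla=\partial+\db$ is a unitary connection, $\theta\in A^{1,0}({\rm End}\,V)$, and $\theta^{\ast}$ is the adjoint of $\theta$.
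Put $D'=\partial+\theta^{\ast}$ and $D''=\db+\theta$.
If $(D'')^{2}=0$, then $h$ is called pluriharmonic and $(V,D,h)$ is called a harmonic bundle.
In this case
\[(D')^{2}=0,\quad D'D''+D''D'=0,\quad \nabla\theta=\nabla\theta^{\ast}=0,\quad \nabla^{2}=-[\theta,\theta^{\ast}],\]
and there is a natural map from
\[H^{\ast}(M,D'D'')=\frac{\ker D'\cap\ker D''}{{\rm im}\,D'D''}\]
to the de Rham cohomology $H^{\ast}(M,D)$.

\begin{definition}
$M$ admits the \emph{non-abelian Hodge decomposition} if the following two conditions hold.
\begin{itemize}
\item[(H1)] Every semi-simple flat bundle on $M$ has a pluriharmonic metric.
\item[(H2)] For every harmonic bundle on $M$, the map $H^{k}(M,D'D'')\to H^{k}(M,D)$ is surjective for $k=1$ and injective for $k=2$.
\end{itemize}
\end{definition}

No metric on $M$ appears in this definition.
The following theorem is the source of many restrictions on K\"ahler groups, that is, on fundamental groups of compact K\"ahler manifolds.

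\begin{theorem}[\cite{Cor}, {\cite[Sections 1 and 2]{Sim}}]\label{CS}
Every compact K\"ahler manifold admits the non-abelian Hodge decomposition.
\end{theorem}

The hyper-strong-Hodge-decomposition of Kasuya \cite{K} is the analogous condition, in all degrees, for topologically trivial flat line bundles.
Kasuya proved that a solvmanifold satisfying it admits a K\"ahler structure, and he asked for non-K\"ahler manifolds satisfying it.
This leads to the question of how far Theorem \ref{CS} can be reversed for an arbitrary compact complex manifold.
We answer it for the following fundamental groups.

\begin{definition}
A finitely generated subgroup $\Gamma$ of $\GL_{N}(\C)$ is \emph{of discrete type} if it has a solvable normal subgroup $R$ such that $\Gamma/R$ is isomorphic to a discrete subgroup of some $\GL_{N'}(\C)$.
We use the same term for groups isomorphic to such $\Gamma$.
\end{definition}

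Among finitely generated groups, this class contains all discrete subgroups of linear Lie groups, all subgroups of $\GL_{N}(\Z)$ and all virtually solvable subgroups of $\GL_{N}(\C)$.

Recall that an irreducible compact complex space is in Fujiki's class $\CC$ if it is a holomorphic image of a compact K\"ahler manifold.
By \cite{Var}, such a space has a modification which is a K\"ahler manifold.

\begin{theorem}\label{main}
Suppose that $M$ admits the non-abelian Hodge decomposition and that $\Gamma$ is of discrete type. Then:
\begin{enumerate}
\item $\Gamma$ is a K\"ahler group.
\item There is a holomorphic surjection $\sigma:M\to S$ with connected fibers onto a normal complex space in class $\CC$, such that the fundamental group of each fiber has finite image in $\Gamma$.
\item $\tM$ is holomorphically convex.
\item If $\tM$ contains no compact analytic subset of positive dimension, then $M$ is K\"ahler.
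\end{enumerate}
\end{theorem}

Thus a group of discrete type is K\"ahler if and only if it is the fundamental group of a compact complex manifold satisfying (H1) and (H2).
For the manifolds themselves we obtain the following characterization.

\begin{theorem}\label{equiv}
Suppose that $\Gamma$ is of discrete type.
Suppose also that $M$ is aspherical, or that some point of $\tM$ lies on no irreducible compact analytic subset of positive dimension.
Then the following are equivalent:
\begin{enumerate}
\item $M$ admits the non-abelian Hodge decomposition.
\item $M$ is bimeromorphic to a compact K\"ahler manifold.
\end{enumerate}
\end{theorem}

For solvable groups the proof uses only line bundles.

\begin{corollary}\label{rankone}
Suppose that $\Gamma$ is a virtually solvable subgroup of $\GL_{N}(\C)$, and that every finite \'etale cover of $M$ satisfies the strong-Hodge-decomposition and the hyper-strong-Hodge-decomposition of \cite{K}.
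Then the conclusions of Theorem \ref{main} hold, and $\Gamma$ is virtually nilpotent.
\end{corollary}

\begin{remark}
By Theorem \ref{main}, every restriction on K\"ahler groups of discrete type is a consequence of (H1) and (H2).
This includes restrictions which formality does not detect, such as the exclusion of the lattices in the Heisenberg groups of dimensions $5$ and $7$ in \cite{CT}.
Section \ref{secex} shows that the theorem becomes false if we omit (H1), omit (H2), or allow arbitrary linear groups.
\end{remark}

\begin{remark}
Earlier work beyond solvmanifolds concerns the direction of Theorem \ref{CS}.
Angella and Kasuya \cite{AK} proved the rank one decomposition in class $\CC$.
The non-abelian Hodge correspondence was extended to class $\CC$ by Biswas and Dumitrescu \cite{BD}, and to balanced metrics of Hodge--Riemann type by Chen and Wentworth \cite{CW}.
For projective and K\"ahler manifolds with linear fundamental group, the holomorphic convexity of $\tM$ was proved in \cite{EKPR} and \cite{CCE}, and $\sigma$ is the counterpart of their Shafarevich morphism.
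In the proof of Theorem \ref{main}, we use \cite{CCE} only for (3).
\end{remark}

\begin{remark}
The normal form in Section \ref{secnormal} comes from the formality arguments of Goldman--Millson \cite{GM} and Simpson \cite{Sim}.
The families of connections in Section \ref{secint} are of the kind studied in \cite{Sim2}.
Holomorphic data are extracted from such families by the Birkhoff factorization, following Dorfmeister, Pedit and Wu \cite{DPW}.
For harmonic bundles, Daniel \cite{Dan} used loop groups to integrate the foliation $\ker\theta$ considered by Mok \cite{Mok}.
Here we treat flat bundles which need not be semi-simple, and we bound the resulting local holomorphic maps by one closed semi-positive form on $M$.
This bound produces a K\"ahler current on the quotient, although no special metric on $M$ is given.
\end{remark}

Our argument does not exclude null-homologous compact subvarieties in the universal cover of an aspherical manifold. So we leave the following question open.

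\begin{problem}
Is an aspherical manifold satisfying the conditions of Theorem \ref{equiv} always K\"ahler?
\end{problem}

\section{Non-abelian Hodge decomposition in class $\CC$}

Let $P_{N}=\GL_{N}(\C)/{\rm U}(N)$ be the space of positive Hermitian matrices, with its metric of non-positive curvature.
In a parallel frame, a metric on a flat bundle is a map to $P_{N}$.
For a pluriharmonic metric this map is pluriharmonic, so its composition with a convex function is plurisubharmonic.
The following extension of Theorem \ref{CS} is standard (cf. \cite{AK}, \cite{BD}).

\begin{proposition}\label{classC}
If $M$ is in class $\CC$, then it admits the non-abelian Hodge decomposition.
\end{proposition}
\begin{proof}
Let $\pi:M'\to M$ be a modification with $M'$ K\"ahler.
It induces an isomorphism of fundamental groups.

If $V$ is semi-simple, then $\pi^{\ast}V$ has a pluriharmonic metric.
By the maximum principle, this metric is constant along the compact connected fibers of $\pi$.
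It therefore descends to a continuous metric $h$ on $V$ which is pluriharmonic outside a proper analytic subset $\Sigma$.
On a small Euclidean ball, let $h_{1}$ be the harmonic map to $P_{N}$ with the boundary values of $h$.
It exists by \cite{Ham} and uniform approximation of the boundary values.
The function ${\rm dist}(h,h_{1})$ is continuous and is subharmonic outside $\Sigma$, so it is subharmonic.
Hence $h=h_{1}$ is smooth, and $(D'')^{2}=0$ everywhere.
This proves (H1).

Now take a harmonic bundle on $M$.
The push-forward of currents commutes with $D'$ and $D''$, and $\pi_{\ast}\pi^{\ast}={\rm id}$.
A distributional section $w$ is smooth whenever $D'D''w$ is smooth, because the trace of the $(1,1)$-part of $D'D''$ is elliptic.
If $y$ is a $D$-closed $1$-form, write $\pi^{\ast}y=\eta+Dw$ with $D'\eta=D''\eta=0$.
Then $y=\pi_{\ast}\eta+D\pi_{\ast}w$ and $D''y=-D'D''\pi_{\ast}w$, so $\pi_{\ast}w$ and $\pi_{\ast}\eta$ are smooth.
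If $x$ is a $D$-exact $2$-form in $\ker D'\cap\ker D''$, write $\pi^{\ast}x=D'D''u$.
Then $x=D'D''\pi_{\ast}u$ and $\pi_{\ast}u$ is smooth.
This proves (H2).
\end{proof}

\section{Normal forms of flat bundles}\label{secnormal}

Let $(E,D,h)=V_{1}\oplus\dots\oplus V_{m}$ be an orthogonal sum of harmonic bundles.
Put
\[\n_{k}=\bigoplus_{j-i=k}{\rm Hom}(V_{j},V_{i}),\qquad \n=\bigoplus_{k\ge1}\n_{k}\subset {\rm End}\,E.\]
These are harmonic bundles, on which $\theta$ and $\theta^{\ast}$ act by commutators.
The operators $D'$ and $D''$ are derivations of the algebra $A^{\ast}(\n)$.

\begin{definition}
A flat bundle is \emph{in normal form} if it is written as $(E,D+a)$, where $(E,D,h)$ is as above and
\[a=\sum_{k\ge 1}a_{k},\qquad a_{k}=\eta_{k}+D''u_{k},\]
with $u_{k}\in A^{0}(\n_{k})$, $\eta_{k}\in A^{1}(\n_{k})$ and $D'\eta_{k}=D''\eta_{k}=0$.
\end{definition}

For such a bundle we have $D''a=0$, and the flatness of $D+a$ reads
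\begin{equation}\label{MC}
D'D''u_{k}=-\sum_{i+j=k}a_{i}\wedge a_{j}.
\end{equation}
Direct sums of bundles in normal form are again in normal form.
So are their direct images under finite \'etale maps.

\begin{lemma}\label{normal}
Suppose that a flat bundle has a filtration by flat subbundles whose successive quotients $V_{1},\dots,V_{m}$ have pluriharmonic metrics, and that {\rm (H2)} holds for ${\rm Hom}(V_{j},V_{i})$ whenever $i<j$.
Then it is isomorphic to a bundle in normal form.
In particular, under {\rm (H1)} and {\rm (H2)} this is true of every flat bundle.
\end{lemma}
\begin{proof}
After splitting the filtration smoothly, the connection is $D+\sum a_{k}$ with $a_{k}\in A^{1}(\n_{k})$.
Suppose that $a_{1},\dots,a_{k-1}$ have the required form, and put $b=\sum_{i+j=k}a_{i}\wedge a_{j}$.
Then $D''b=0$, and $b=-Da_{k}$ by flatness.
Hence also $D'b=0$.
By (H2) in degree $2$, we have $b=-D'D''u_{k}=-DD''u_{k}$ for a section $u_{k}$ of $\n_{k}$.
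Thus $a_{k}-D''u_{k}$ is $D$-closed.
By (H2) in degree $1$,
\[a_{k}-D''u_{k}=\eta_{k}+Dw,\qquad D'\eta_{k}=D''\eta_{k}=0.\]
The gauge transformation $1-w$ leaves $a_{1},\dots,a_{k-1}$ unchanged and replaces $a_{k}$ by $a_{k}-Dw$.
We conclude by induction on $k$.
\end{proof}

\section{A closed semi-positive form}

Fix a bundle $(E,D+a)$ in normal form.
Write $\eta=\sum\eta_{k}=p+q$ and $a=a'+a''$, where $p$ and $a'$ have type $(1,0)$, and $q$ and $a''$ have type $(0,1)$.
Thus
\begin{equation}\label{types}
a_{k}'=p_{k}+[\theta,u_{k}],\qquad a_{k}''=q_{k}+\db u_{k}.
\end{equation}
For a real $(1,1)$-form $\tau$ and $v\in T^{1,0}M$, put $\tau[v]=-\ii\,\tau(v,\bar v)$.
We also put
\[e_{0}(v)=|\theta(v)|^{2}+|p(v)|^{2}+|q(\bar v)|^{2},\qquad
e_{k}(v)=|\nabla_{v}u_{k}|^{2}+|\nabla_{\bar v}u_{k}|^{2}\quad(k\ge1).\]
The letter $C$ denotes positive constants.

\begin{proposition}\label{omega}
There is a smooth closed real $(1,1)$-form $\omega$ on $M$ such that
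\[C^{-1}\sum_{k\ge0}e_{k}(v)\le\omega[v]\le C\sum_{k\ge0}e_{k}(v)\]
for all $v\in T^{1,0}M$.
\end{proposition}
\begin{proof}
We extend the metric of $\n$ to $\n$-valued forms by $\{\alpha\otimes s,\alpha'\otimes s'\}=h(s,s')\,\alpha\wedge\overline{\alpha'}$, and we set
\[\beta=\ii\left({\rm tr}(\theta\wedge\theta^{\ast})+\{p,p\}-\{q,q\}\right).\]
Then $\beta[v]=e_{0}(v)$.
We claim that $d\beta=0$.
The first term is closed since $\nabla\theta=\nabla\theta^{\ast}=0$.
Denote the actions of $\theta$ and $\theta^{\ast}$ on $A^{\ast}(\n)$ by a dot.
Separating types in $D'\eta=D''\eta=0$ gives $\nabla p=-\theta\cdot q$ and $\nabla q=-\theta^{\ast}\cdot p$.
Therefore
\[d\{p,p\}=-\{\theta\cdot q,p\}+\{p,\theta\cdot q\},\qquad
d\{q,q\}=-\{\theta^{\ast}\cdot p,q\}+\{q,\theta^{\ast}\cdot p\}.\]
Since $p$ and $q$ have degree $1$, adjointness gives $\{\theta\cdot q,p\}=-\{q,\theta^{\ast}\cdot p\}$ and $\{\theta^{\ast}\cdot p,q\}=-\{p,\theta\cdot q\}$.
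So the two derivatives agree, which proves the claim.

Extend $v$ to a vector field with constant coefficients in a holomorphic chart. Then
\[(\ii\,\partial\db|u_{k}|^{2})[v]=e_{k}(v)+h(\nabla_{v}\nabla_{\bar v}u_{k},u_{k})+h(u_{k},\nabla_{\bar v}\nabla_{v}u_{k}).\]
The $(1,1)$-part of \eqref{MC} is
\[\partial\db u_{k}=-\theta^{\ast}\cdot(\theta\cdot u_{k})-\sum_{i+j=k}(a_{i}'\wedge a_{j}''+a_{i}''\wedge a_{j}').\]
The sections $u_{i}$ are bounded because $M$ is compact.
So \eqref{types} gives $|\nabla_{v}\nabla_{\bar v}u_{k}|\le C\sum_{0\le i<k}e_{i}(v)$.
The same bound holds for $\nabla_{\bar v}\nabla_{v}u_{k}$, since $\nabla^{2}=-[\theta,\theta^{\ast}]$.
Hence
\[\left|(\ii\,\partial\db|u_{k}|^{2})[v]-e_{k}(v)\right|\le C\sum_{0\le i<k}e_{i}(v).\]
For $\varepsilon>0$ put
\[\omega=\beta+\sum_{k\ge1}\varepsilon^{k}\,\ii\,\partial\db|u_{k}|^{2}.\]
The upper bound is clear, and
\[\omega[v]\ge\sum_{i\ge0}\Bigl(\varepsilon^{i}-C\sum_{k>i}\varepsilon^{k}\Bigr)e_{i}(v).\]
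For small $\varepsilon$ all the coefficients are positive.
\end{proof}

\section{Groups of discrete type}\label{secgroup}

For a bundle in normal form with monodromy $\rho$, the matrix of $h$ in a $(D+a)$-parallel frame is a $\rho$-equivariant map
\[\Phi:\tM\to P_{{\rm rank}\,E}.\]
We call the bundle \emph{proper} if every connected subset of $\tM$ on which $\Phi$ is constant is relatively compact.

We use the following elementary fact.
If a discrete group acts cocompactly on one locally compact space and properly on another, then every equivariant continuous map from the first to the second is proper.
In particular, if $\rho$ is injective with discrete image, then the bundle is proper.
The rest of this section is needed only when $\Gamma$ itself is not discrete.

\begin{lemma}\label{group}
Let $\Gamma\subset\GL_{N}(\C)$ be of discrete type.
\begin{enumerate}
\item There is a representation $\rho_{0}$ of $\Gamma$ with discrete image whose kernel $K$ is a virtually unipotent subgroup of $\GL_{N}(\C)$.
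\item For each finitely generated subgroup $K'\subset K$, there is a finite sum $\rho_{1}$ of ${\rm Aut}(\C)$-conjugates of the inclusion $\Gamma\subset\GL_{N}(\C)$ such that $\rho_{1}(K')$ is discrete.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\mathbf G$ be the identity component of the Zariski closure of $\Gamma$, and put $\Gamma_{1}=\Gamma\cap\mathbf G$.
Embed $H_{1}(\Gamma_{1},\Z)/({\rm torsion})$ in a group of integral unipotent matrices, and induce this representation of $\Gamma_{1}$ to $\Gamma$.
Let $\rho_{0}$ be its sum with a discrete embedding of $\Gamma/R$.
The image of $\rho_{0}$ is discrete.
Its kernel $K$ lies in $R\cap\Gamma_{1}$, and $K\cap[\Gamma_{1},\Gamma_{1}]$ has finite index in $K$.
So the identity component of the Zariski closure of $K$ is a connected solvable normal subgroup of $[\mathbf G,\mathbf G]$.
Such a subgroup is unipotent.

(2) After passing to a subgroup of finite index, we may assume that $K'$ is unipotent.
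Then the entries of its elements lie in a finitely generated additive subgroup $\Z z_{1}\oplus\dots\oplus\Z z_{r}$ of $\C$.
The span of the vectors $(\tau z_{1},\dots,\tau z_{r})$, $\tau\in{\rm Aut}(\C)$, is ${\rm Aut}(\C)$-invariant, so it is defined over $\Q$.
It lies in no rational hyperplane, so it is $\C^{r}$.
Choose $\tau_{1},\dots,\tau_{r}$ with $\det(\tau_{i}z_{j})\ne0$, and let $\rho_{1}$ be the sum of the corresponding conjugates.
\end{proof}

\begin{proposition}\label{proper}
Under the assumptions of Theorem \ref{main} or of Corollary \ref{rankone}, $M$ has a proper flat bundle in normal form.
\end{proposition}
\begin{proof}
Consider first Theorem \ref{main}.
Put $\rho_{0}$ in normal form by Lemma \ref{normal}, and let $\Phi_{0}$ be its equivariant map.
The induced map on $\tM/K$ is proper.
Choose a compact set $F\subset\tM$ with $\Gamma F=\tM$.
The compact set $\Phi_{0}^{-1}(\Phi_{0}(F))/K$ lies in a compact connected submanifold with boundary $Q\subset\tM/K$.
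Let $\widetilde Q$ be a component of the preimage of $Q$ in $\tM$.
Its stabilizer $K'$ in $K$ is a quotient of $\pi_{1}(Q)$, so it is finitely generated, and it acts cocompactly on $\widetilde Q$.
Choose $\rho_{1}$ for $K'$ as in Lemma \ref{group} and put it in normal form.
Its equivariant map $\Phi_{1}$ is proper on $\widetilde Q$.

Take a connected set on which $(\Phi_{0},\Phi_{1})$ is constant.
After a translation by $\Gamma$ it meets $F$, so after a further translation by $K$ it lies in $\widetilde Q$.
Hence it is relatively compact.
Thus the sum of the two bundles is proper.

Now consider Corollary \ref{rankone}.
The direct image of a proper bundle under a finite \'etale map is proper, so we may replace $M$ by a finite cover.
By the Lie--Kolchin theorem, we may then assume that $\Gamma$ is triangular, that its Zariski closure is connected, and that its diagonal characters have torsion-free images.
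In Lemma \ref{group} we take $R=\Gamma$.
Then $\rho_{0}$ and $\rho_{1}$ are triangular, and their diagonal characters factor through $H_{1}(\Gamma,\Z)/({\rm torsion})$.
By the strong-Hodge-decomposition, such a character is the monodromy of $d+\vartheta-\bar\vartheta+\theta+\bar\theta$ for closed holomorphic $1$-forms $\vartheta$ and $\theta$.
The constant metric is pluriharmonic for this connection, with
\[D'=\partial+\vartheta+\bar\theta,\qquad D''=\db-\bar\vartheta+\theta.\]
The hyper-strong-Hodge-decomposition includes (H2) for these operators.
So Lemma \ref{normal} applies to $\rho_{0}$ and $\rho_{1}$, and we argue as before.
\end{proof}

\section{Holomorphic first integrals}\label{secint}

In this section and the next, $(E,D+a)$ is a proper bundle in normal form and $\omega$ is the form of Proposition \ref{omega}.
We use the same letters for pull-backs to covers of $M$.

Regard $\eta$, $p$ and $q$ as forms with values in ${\rm Hom}(\C,\n)\subset{\rm End}(\n\oplus\C)$, where $\C$ is the trivial harmonic line bundle.
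For $t\in\C^{\ast}$, consider the connections
\begin{align*}
&\nabla+a'+t\theta+t^{-1}(\theta^{\ast}+a'')&&\text{on }E,\\
&\nabla+q+t({\rm ad}\,\theta+p)+t^{-1}{\rm ad}\,\theta^{\ast}&&\text{on }\n\oplus\C.
\end{align*}

\begin{lemma}
These connections are flat.
\end{lemma}
\begin{proof}
On $E$, the operators $D'+a$ and $D''$ have square zero and anticommute, because $D''a=0$ and $Da+a\wedge a=0$.
On $\n\oplus\C$, the same is true of $D'$ and $D''+\eta$.
So $D'+a+tD''$ and $D'+t(D''+\eta)$ have square zero.
Conjugate them by the map which multiplies forms of type $(r,s)$ by $t^{-s}$.
This preserves their components of bidegree $(1,0)$ and divides those of bidegree $(0,1)$ by $t$.
The results are the two connections above.
\end{proof}

We write their direct sum on $\mathcal E=E\oplus\n\oplus\C$ as
\[\mathbb D_{t}=\nabla_{0}+tA_{+}+t^{-1}A_{-}.\]
Here $A_{+}$ has type $(1,0)$ and $A_{-}$ has type $(0,1)$.
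By \eqref{types} and Proposition \ref{omega},
\begin{equation}\label{bound}
|A_{+}(v)|^{2}+|A_{-}(\bar v)|^{2}\le C\,\omega[v].
\end{equation}
For a real tangent vector $w$ of $\tM$, we also have
\begin{equation}\label{kernel}
A_{+}(w)=A_{-}(w)=0\ \Longrightarrow\ \theta(w)=p(w)=a''(w)=0\ \Longrightarrow\ d\Phi(w)=0.
\end{equation}
Indeed, the middle condition gives $a'(w)=0$ by \eqref{types}, so $D+a$ agrees with the unitary connection $\nabla$ in the direction $w$.

Call $x,y\in\tM$ equivalent if the parallel transport of $\mathbb D_{t}$ from $x$ to $y$ does not depend on $t$.
We call the connected components of the equivalence classes \emph{leaves}.
They are closed subsets of $\tM$, and $\Gamma$ permutes them.

\begin{proposition}\label{integral}
Every leaf $Z$ is a compact analytic set.
Every neighborhood of $Z$ contains an open union of leaves $U\supset Z$ with a proper holomorphic map $g:U\to B$ to a Euclidean ball centered at $g(Z)=0$, such that:
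\begin{enumerate}
\item the connected components of the fibers of $g$ are the leaves in $U$;
\item $\ker dg=\ker A_{+}\cap\ker A_{-}$;
\item $g^{\ast}\omega_{B}\le C\omega$, where $\omega_{B}$ is the Euclidean K\"ahler form.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix $x_{0}\in Z$, and let $F_{t}(x):\mathcal E_{x}\to\mathcal E_{x_{0}}$ be the parallel transport of $\mathbb D_{t}$.
Let $\mathcal W$ be the Banach algebra of series $\sum_{j\in\Z}c_{j}t^{j}$ with $c_{j}\in{\rm End}\,\mathcal E_{x_{0}}$ and $\sum|c_{j}|<\infty$.
Since $F_{t}(x)$ is smooth in $(x,t)$ and holomorphic in $t\in\C^{\ast}$, the formula
\[G(x)=F_{t}(x)F_{1}(x)^{-1}\]
defines a smooth map $G:\tM\to\mathcal W$.
Its fibers are the equivalence classes, and $G=1$ on $Z$.
In a local frame, write $\mathbb D_{t}=d+\alpha_{t}$.
Then $dF_{t}=F_{t}\alpha_{t}$, and so
\begin{equation}\label{dG}
dG=F_{t}\left((t-1)A_{+}+(t^{-1}-1)A_{-}\right)F_{1}^{-1}.
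\end{equation}

Split $\mathcal W=\mathcal W_{>0}\oplus\mathcal W_{\le0}$ according to the powers of $t$.
By the inverse function theorem, the multiplication $(1+\mathcal W_{>0})\times(1+\mathcal W_{\le0})\to\mathcal W$ is a diffeomorphism near $(1,1)$.
Let $U_{0}$ be the preimage under $G$ of a small neighborhood of $1$.
On $U_{0}$ we thus have $G=G_{>}G_{\le}$, where both factors are smooth functions of $G$ and are close to $1$.
Put $H=G_{\le}F_{1}$, so that $F_{t}=G_{>}H$. Then
\[G_{>}^{-1}dG_{>}=H\alpha_{t}H^{-1}-dH\,H^{-1}.\]
The series $H$ and $H^{-1}$ contain no positive powers of $t$.
Let $H_{0}$ be the constant term of $H$, and let $g_{+}$ be the coefficient of $t$ in $G_{>}$.
Comparing the coefficients of $t$, we find
\[dg_{+}=H_{0}A_{+}H_{0}^{-1}.\]
The right side has type $(1,0)$, so $g_{+}$ is holomorphic.
Exchanging $t$ and $t^{-1}$, we obtain in the same way an anti-holomorphic matrix function $g_{-}$ such that $dg_{-}$ is conjugate to $A_{-}$.
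Put $g=(g_{+},\overline{g_{-}})$.
This holomorphic map satisfies (2).
By \eqref{bound}, it satisfies (3) on compact subsets of $U_{0}$.

By construction $g$ is a function of $G$, and $g=0$ on $Z$.
Conversely, by (2), \eqref{kernel} and \eqref{dG}, both $dG$ and $d\Phi$ vanish along the regular part of any fiber of $g$.
So $G$ and $\Phi$ are constant on each irreducible component of the fiber, and hence on each connected component.
It follows that the connected components of the fibers of $g$ on $U_{0}$ are exactly the leaves in $U_{0}$.
In particular $Z$ is analytic and $\Phi$ is constant on it.
Since the bundle is proper, $Z$ is compact.

Choose a small open neighborhood $W$ of $Z$, relatively compact in $U_{0}$, such that $\overline W\cap g^{-1}(0)=Z$.
Choose a ball $B$ about $0$ which is disjoint from $g(\partial W)$, and put $U=W\cap g^{-1}(B)$.
Then $g:U\to B$ is proper.
A leaf which meets $U$ cannot meet $\partial W$, so it lies in $U$.
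\end{proof}

\begin{corollary}\label{space}
The space of leaves $\tS$ is a normal complex space.
The projection $\tM\to\tS$ is proper and holomorphic, and $\Gamma$ acts holomorphically, properly and cocompactly on $\tS$.
\end{corollary}
\begin{proof}
Give $\tS$ the quotient topology and the direct image of $\mathcal O_{\tM}$.
It is Hausdorff, because distinct leaves are disjoint compact sets with arbitrarily small saturated neighborhoods.
For $g:U\to B$ as above, the image of $U$ in $\tS$ is open.
As a ringed space it is the middle term of the Stein factorization of $g$, which is a normal complex space, finite over $B$.
The projection is proper since it is so locally on $\tS$.
The assertions about $\Gamma$ follow.
\end{proof}

\section{K\"ahler currents on the space of leaves}\label{seccurrent}

Assume that $\Gamma$ is a subgroup of $\GL_{N}(\C)$.
By Selberg's lemma it has a torsion-free normal subgroup $\Gamma_{0}$ of finite index.
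This subgroup acts freely on $\tS$.
Put $M_{0}=\tM/\Gamma_{0}$ and $S_{0}=\tS/\Gamma_{0}$, and let $\sigma_{0}:M_{0}\to S_{0}$ be the induced map.
Its fibers are isomorphic images of leaves.

Let $\mu:Y\to S_{0}$ be a $\Gamma/\Gamma_{0}$-equivariant resolution by finitely many blow-ups \cite{BM}.
There is a $\mu$-ample line bundle $L$ on $Y$.
Choose a dense Zariski open subset $S^{\circ}$ of the regular part of $S_{0}$ over which $\sigma_{0}$ is a submersion and $\mu$ is an isomorphism.
Choose also a smooth modification $M'\to M_{0}$, which is an isomorphism over $\sigma_{0}^{-1}(S^{\circ})$, such that $\sigma_{0}$ lifts to a holomorphic map $f:M'\to Y$.

\begin{proposition}\label{current}
$Y$ is in class $\CC$, and $f$ induces an isomorphism $\Gamma_{0}\cong\pi_{1}(Y)$.
If all leaves are points, then $M_{0}$ is K\"ahler.
\end{proposition}
\begin{proof}
The map $f$ is proper and surjective with connected fibers, so it is surjective on fundamental groups.
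The cover $\tS\to S_{0}$ defines a homomorphism $\pi_{1}(Y)\to\Gamma_{0}$, whose composition with $f_{\ast}$ is the identity of $\pi_{1}(M')=\Gamma_{0}$.
Hence $f_{\ast}$ is an isomorphism.

For the remaining assertions, we may assume that $r=\dim Y>0$.
By \cite[Theorem 0.7]{DP}, a compact complex manifold is in class $\CC$ if it has a closed $(1,1)$-current which dominates a Hermitian form.
We construct such a current in three steps.

\emph{Step 1: a metric on $L$.}
By Proposition \ref{integral}, each point of $S_{0}$ has a neighborhood with a finite map to a ball, sending this point to the center.
Compose these maps with $\mu$.
The bundle $L$ is ample on the fibers of the compositions.
After shrinking the balls, it therefore has a metric of positive curvature on the preimage of each ball.
By compactness, we obtain finitely many open sets $Y_{i}\subset Y$ with proper holomorphic maps $g_{i}:Y_{i}\to B_{i}$, metrics $h_{i}$ on $L|_{Y_{i}}$ with curvature forms $\Theta_{i}>0$, and functions $\chi_{i}\ge0$ with $\sum\chi_{i}>0$ on $Y$.
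Here $\chi_{i}$ is the pull-back by $g_{i}$ of a smooth function with compact support in $B_{i}$.

Choose further pull-backs $\psi_{i}\ge 0$ of the same kind with $\psi_{i}=1$ on ${\rm supp}\,\chi_{i}$, and put
\[\kappa=\sum\psi_{i}\,g_{i}^{\ast}\omega_{B_{i}},\qquad \lambda_{i}=\chi_{i}\Big/\sum_{j}\chi_{j}.\]
Let $\Theta$ be the curvature form of the metric $\prod h_{i}^{\lambda_{i}}$ on $L$.
Suppose that $v\ne0$ and $\kappa[v]=0$.
Then $dg_{i}(v)=0$ whenever the base point of $v$ lies in ${\rm supp}\,\chi_{i}$.
So $\partial\chi_{i}(v)=0$ and $\partial\db\chi_{i}(v,\bar v)=0$ for all $i$, and the same holds for $\lambda_{i}$.
Consequently $\Theta[v]=\sum\lambda_{i}\Theta_{i}[v]>0$.
Since $\kappa\ge0$ and $Y$ is compact, there is $c>0$ such that
\begin{equation}\label{positive}
\Theta+c\,\kappa>0.
\end{equation}

\emph{Step 2: descent of $\omega$.}
Let $Z\subset\tM$ be a leaf over a point of $S^{\circ}$.
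It is a compact connected complex manifold.
By Proposition \ref{integral} (2) and \eqref{kernel}, the forms $\theta$, $p$ and $a''$ restrict to zero on $Z$.
In a $D$-parallel frame on $\tM$, we thus have $\nabla=d$ along $Z$.
In this frame $\eta=ds$ for a matrix function $s$ on $\tM$.
As $p|_{Z}=0$, the function $s|_{Z}$ is anti-holomorphic, hence constant.
So $q|_{Z}=0$.
By \eqref{types}, each $u_{k}|_{Z}$ is now holomorphic, hence constant.
Proposition \ref{omega} gives $\omega|_{Z}=0$.

Since $\omega$ is semi-positive, it is annihilated by contraction with vectors tangent to $Z$.
Since it is closed, we have $\omega=\sigma_{0}^{\ast}\omega_{S}$ over $S^{\circ}$, for a closed semi-positive form $\omega_{S}$ on $S^{\circ}$.
We regard $S^{\circ}$ as a subset of $Y$.
Proposition \ref{integral} (3) gives
\begin{equation}\label{dominate}
\kappa\le C\,\omega_{S}\quad\text{on }S^{\circ}.
\end{equation}

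\emph{Step 3: extension.}
Let $\gamma$ and $\gamma'$ be Hermitian forms on $Y$ and $M'$, and put $l=\dim M-r$.
By Lelong's lower bound for the volume of an analytic set, there is $\delta>0$ such that $\int_{f^{-1}(y)}(\gamma')^{l}\ge\delta$ for all $y\in S^{\circ}$.
Hence
\[\delta\int_{S^{\circ}}\omega_{S}\wedge\gamma^{r-1}\le\int_{M'}\omega\wedge f^{\ast}\gamma^{r-1}\wedge(\gamma')^{l}<\infty.\]
By the Skoda--El Mir theorem \cite[Chapter III]{Dem}, a closed positive current of finite mass on the complement of an analytic set remains closed when extended by zero.
Let $T$ be this extension of $\omega_{S}$ to $Y$.
By \eqref{positive} and \eqref{dominate}, the closed current $\Theta+cC\,T$ dominates the Hermitian form $\Theta+c\,\kappa$.
So $Y$ is in class $\CC$.

If all leaves are points, we may take $Y=S^{\circ}=M_{0}$ and $L$ trivial.
Then $\Theta+cC\,\omega$ is a smooth K\"ahler form.
\end{proof}

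\section{Proofs of Theorems \ref{main} and \ref{equiv}}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{rankone}]
By Proposition \ref{proper}, the results of Sections \ref{secint} and \ref{seccurrent} apply.
We keep their notation.

(1) By Proposition \ref{current}, $\widetilde Y=Y\times_{S_{0}}\tS$ is the universal cover of $Y$.
The group $\Gamma$ acts on it.
By Serre \cite{Ser}, the finite group $\Gamma/\Gamma_{0}$ acts freely on some simply connected projective manifold $X$.
Then $\Gamma$ acts freely and properly on $\widetilde Y\times X$.
The quotient is a compact complex manifold with fundamental group $\Gamma$.
It is a holomorphic image of $Y\times X$, so it is in class $\CC$.
A K\"ahler modification of it has the same fundamental group.

(2) Put $S=\tS/\Gamma$, and let $\sigma:M\to S$ be the induced map.
The space $S$ is normal by Corollary \ref{space}, and it is in class $\CC$ as an image of $Y$.
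Each fiber of $\sigma$ is the quotient of a leaf by its stabilizer in $\Gamma$, which is finite.
The image of the fundamental group of the fiber lies in this stabilizer.

(3) Let $Y'$ be a K\"ahler modification of $Y$.
Its fundamental group $\Gamma_{0}$ is linear, so its universal cover is holomorphically convex by \cite[Th\'eor\`eme 3]{CCE}.
Take a smooth modification $M''$ of $M'$ which maps holomorphically to $Y'$.
This map is an isomorphism on fundamental groups, so it lifts to a proper map of universal covers.
Hence the universal cover of $M''$ is holomorphically convex.
It is a proper modification of $\tM$, so $\tM$ is holomorphically convex too.

(4) In this case all leaves are points, so $M_{0}$ is K\"ahler.
Averaging over $\Gamma/\Gamma_{0}$ gives a K\"ahler form on $M$.

Finally, solvable K\"ahler groups are virtually nilpotent by Delzant \cite{Del}.
This gives the last assertion of Corollary \ref{rankone}.
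\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
(2)$\Rightarrow$(1) is Proposition \ref{classC}.

Assume (1), and put $n=\dim M$.
It suffices to show that $\dim S_{0}=n$.
Indeed, $\sigma_{0}$ has connected fibers, so it is then bimeromorphic, and both $M_{0}$ and its image $M$ are in class $\CC$.

If $\dim S_{0}<n$, then every point of $\tM$ lies on a compact leaf of positive dimension.
This settles the second case of the theorem.
Suppose now that $M$ is aspherical.
The cover $\tS\to S_{0}$ is classified by a continuous map $S_{0}\to M_{0}=K(\Gamma_{0},1)$.
Its composition with $\sigma_{0}$ is a homotopy equivalence of $M_{0}$.
Hence $H_{2n}(S_{0},\Z)\ne0$, and $\dim S_{0}=n$.
\end{proof}

\section{Examples}\label{secex}

We show that none of the three assumptions of Theorem \ref{main} can be dropped.

\subsection*{Condition (H2)}
Let $M=(\C\ltimes\C^{2})/\Gamma$ be the solvmanifold of \cite[Section 8]{K}, where $z\in\C$ acts on $\C^{2}$ by ${\rm diag}(e^{{\rm Re}\,z},e^{-{\rm Re}\,z})$.
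The group $\Gamma$ is polycyclic, hence of discrete type.
It is not virtually nilpotent, so it is not K\"ahler.

A semi-simple representation of $\Gamma$ restricts to a sum of characters on some normal subgroup $\Gamma'$ of finite index.
Since the action on $\C^{2}$ is hyperbolic, the absolute value of each character is trivial on $\Gamma'\cap\C^{2}$.
So it equals $e^{\ell(z)}$ for a real linear function $\ell$.
It follows that the representation is a sum of tensor products of such characters $e^{\ell}$ with unitary representations.
Each summand has a pluriharmonic metric, because $\ell$ is pluriharmonic.
Thus $M$ satisfies (H1).

\subsection*{Condition (H1)}
Let $\Gamma$ be a finitely presented group with property (T).
By Taubes \cite{Tau}, it is the fundamental group of the twistor space $M$ of a compact anti-self-dual $4$-manifold $X$.
We check (H2) for $M$.

A harmonic bundle $V$ is trivial on each twistor line, while $\Omega^{k}_{M}$ restricts there to a sum of negative line bundles for $k>0$.
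Hence $\theta=0$, so $V$ is unitary.
For the same reason, there are no non-zero holomorphic forms of positive degree with values in $V$ or $\overline V$.
Property (T) gives $H^{1}(M,D)=0$, which is (H2) in degree $1$.

By \cite{Hit}, $H^{1}(M,\mathcal O(V))$ is the first cohomology of the complex
\[A^{0}(X,V)\to A^{1}(X,V)\to A^{2}_{+}(X,V).\]
By Stokes' theorem this equals $H^{1}(X,V)=0$.
The same holds for $\overline V$.
Now let $x=Dy$ be a $2$-form with $\partial x=\db x=0$.
Its $(2,0)$-part is holomorphic and its $(0,2)$-part is anti-holomorphic, so both vanish.
Therefore $y^{0,1}=\db u$ and $y^{1,0}=\partial u'$ for sections $u$ and $u'$, and $x=\partial\db(u-u')$.
This is (H2) in degree $2$.

For $\Gamma=\SL_{3}(\Z)$, we obtain a manifold satisfying (H2) whose fundamental group is discrete and linear.
This group is not K\"ahler by \cite[Section 4]{Sim}.

\subsection*{The assumption on $\Gamma$}
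In the previous construction, let $\Gamma$ be a cocompact lattice in $\SL_{3}(\Q_{p})$.
It is finitely presented and has property (T).
An embedding $\Q_{p}\subset\C$ makes it a Zariski dense subgroup of $\SL_{3}(\C)$.
By superrigidity \cite{Mar}, every finite-dimensional complex representation of $\Gamma$ has relatively compact image.
So $M$ satisfies (H1) as well as (H2).

Suppose that $\Gamma$ were K\"ahler.
By \cite[Th\'eor\`eme 1]{CCE}, its faithful representation in $\SL_{3}(\C)$ would factor, on a subgroup $\Gamma'$ of finite index, through a fibration onto a projective manifold.
Thus $\Gamma'$ would be the fundamental group of that projective manifold.
The representation of $\Gamma'$ is irreducible with trivial determinant.
It is cohomologically rigid, since it is unitary and $\Gamma'$ has property (T).
By \cite{EG}, such a representation is integral.
Then all eigenvalues of all elements of $\Gamma'$ would be algebraic integers, which is impossible for a cocompact lattice in $\SL_{3}(\Q_{p})$.
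So $M$ admits the non-abelian Hodge decomposition, and its fundamental group is linear but not K\"ahler.

\end{document}
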